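\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Locally injective modules over valuation rings]{Locally injective
modules and free divisible extensions over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring satisfies condition (C) when all its fp-injective modules are
locally injective. Couchot proved that a valuation ring with (C) is
almost maximal, and that an almost maximal valuation ring has (C) if its
indecomposable injective modules are countably generated. We give a
short, self-contained proof of this theorem. Condition (C) is tested only
on the modules obtained by freely adjoining roots to a cyclic module. The
same modules show that Couchot's sufficient condition is necessary, which
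he had left open for rings with zerodivisors. The characterizations of
(C) for domains and for rings with countable spectrum follow.
\end{abstract}
\maketitle

The valuation domains satisfying condition (C), that every fp-injective
module is locally injective, are known from Facchini's work \cite{fac}:
they are the almost maximal ones whose field of fractions is countably
generated. Couchot \cite{cou} studied (C) in the presence of
zerodivisors. His main result is Theorem~\ref{T:main} below, which he
showed to be a characterization of (C) for domains and for rings with
countable spectrum.

The first section contains a new proof of that theorem. To deduce almost
maximality from (C), Couchot localizes at the prime ideal $Z$ of
zerodivisors, separates two cases according to whether $Z$ is maximal,
and studies the factors of the injective hull of $R/Z$. He relies on the
theorem of Klatt and Levy on self-injective valuation rings \cite{kla}, on
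Nishi's description of annihilators \cite{nis} and on Gill's theorem
\cite{gil}. We use a single observation instead: a cyclic module $Rx$ lies
in a divisible module $D$ in which all the ideals $(Rx:d)$ are principal.
Under (C) the injective hull of $Rx$ embeds in $D$, and this forces it to
be uniserial. For the other implication we keep Couchot's construction of
a chain of roots, but we do not need to decompose finitely generated
modules into cyclic ones. The only part of Gill's theorem that remains in
use is proved in Proposition~\ref{P:gill}.

In the second section we show that a uniserial injective submodule of $D$
is countably generated. This gives the converse left open after
\cite[Theorem 1.3]{cou}, of which we know no earlier proof. The domain
case follows without the theorems of Facchini and Matlis used in
\cite{cou}. The case of a countable spectrum, which there depends on the
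study of IF-rings and of countably cogenerated modules, follows from one
lemma on uniserial modules. The results of \cite{cou} on these other
topics are not treated here.

The construction of $D$ is not new. It is the usual way of embedding a
module in an fp-injective one (compare Eklof and Trlifaj \cite{ekl}), and
over a domain it is a relative of Fuchs's divisible module $\partial$
\cite{fuc}. The finite supports of Section~\ref{S:count} are a simple form
of an idea of Hill \cite{hil}. No result of these three papers is assumed.

Throughout, $R$ is a \textit{valuation ring}, that is, a commutative ring
with unity whose ideals form a chain, and $P$ is its maximal ideal. A
module is \textit{uniserial} if its submodules form a chain, and
\textit{uniform} if any two nonzero submodules have nonzero intersection.
We write $E(M)$ for the injective hull of $M$, and
$(N:y)=\{r\in R\mid ry\in N\}$. The indecomposable injective modules are
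the hulls of the nonzero cyclic modules; each is uniform and is the hull
of any of its nonzero submodules. The ring $R$ is \textit{almost maximal}
if every chain of cosets $a_i+L_i$ of ideals with $\bigcap L_i\ne0$ has a
common element.

A module $F$ is \textit{locally injective} if, for every finitely
generated submodule $A$ of any module $B$, each homomorphism $A\to F$
extends to $B$. Clearly this holds when every finite subset of $F$ lies in
an injective submodule (see \cite{ram}). It is \textit{fp-injective} if
$\mathrm{Ext}^1_R(M,F)=0$ for all finitely presented $M$. A matrix over
$R$ can be diagonalized by pivoting on an entry that divides all the
others, so it suffices to test the modules $M=R/Rr$ (see \cite{war}).
Thus $F$ is fp-injective exactly when it is \textit{divisible}: if
$r\in R$, $y\in F$ and $(0:r)y=0$, then $y\in rF$.

\section{Condition (C) and almost maximal valuation rings}
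\label{S:main}

The aim of this section is the following result of Couchot
\cite[Theorems 1.3 and 1.4]{cou}.

\begin{theorem}
\label{T:main}
Let $R$ be a valuation ring.
\begin{enumerate}
\item If $R$ is almost maximal and its indecomposable injective modules
are countably generated, then $R$ satisfies \textup{(C)}.
\item If $R$ satisfies \textup{(C)}, then $R$ is almost maximal.
\end{enumerate}
\end{theorem}

We first explain how to compare two nonzero elements $x,y$ of a uniform
module. There is a relation $bx=sy\ne0$, and one of $b,s$ divides the
other. So, after interchanging $x$ and $y$ if necessary,
\begin{equation}
\label{E:meet}
sx'=sy\ne0\quad\text{for some } s\in R \text{ and } x'\in Rx.
\end{equation}
The next lemma applies to such a pair $x',y$. The argument for its last
assertion is that of \cite[Lemma 2.6]{cou}.

\begin{lemma}
\label{L:coset}
Let $x,y$ be elements of a uniform module, with $sx=sy\ne0$ for some
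$s\in R$. For $t\in(Rx:y)$ put $C_t=\{a\in R\mid t(y-ax)=0\}$. Then:
\begin{enumerate}
\item $(0:x)=(0:y)$.
\item $C_t$ is a coset of $(0:tx)$, and $C_t\subseteq C_{t'}$ if
$t'\in Rt$.
\item If the sets $C_t$ have a common element, then $y\in Rx$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} (1) An element that kills $x$ or $y$ cannot divide $s$.
It is therefore a multiple of $s$, and kills both.

(2) We only have to see that $C_t\ne\emptyset$. If $t\in Rs$, then
$1\in C_t$. Otherwise write $s=wt$ and $ty=bx$. If $t=pb$ with $p\in P$,
then $sx=pwbx=psy=psx$, contrary to $sx\ne0$. So $b=ta$ for some $a$, and
$a\in C_t$.

(3) Let $a$ be a common element and $z=y-ax$. The ideal $(Rx:z)=(Rx:y)$
kills $z$, so $Rz\cap Rx=0$. By uniformity $z=0$. \qed

\bigskip
The following criterion is due to Gill \cite{gil}. We include a proof to
keep the paper self-contained.

\begin{proposition}
\label{P:gill}
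A valuation ring $R$ is almost maximal if and only if its indecomposable
injective modules are uniserial.
\end{proposition}
\textbf{Proof.} Let $R$ be almost maximal, and let $x,y$ be nonzero
elements of a uniform module, ordered so that \eqref{E:meet} holds. If
$(0:x)$ or $(0:y)$ is nonzero, then so is $(0:x')=(0:y)$. Hence the cosets
of Lemma~\ref{L:coset}, formed for $x'$ and $y$, have a common element,
and $y\in Rx$. This shows that two cyclic submodules are comparable as
soon as one of them has nonzero annihilator. In general we apply this to
$Rx'$ and $Rz$, where $z=y-x'$ is killed by $s$. Since $sx'\ne0$, we have
$x'\notin Rz$. So $z\in Rx'$, and again $y\in Rx$.

Conversely, suppose that $E=E(R/P)$ is uniserial. For an ideal $L$ put
$E[L]=\{v\in E\mid Lv=0\}$. Since $E$ cogenerates $R/L$, the annihilator
of $E[L]$ is $L$. Let $(a_i+L_i)$ be a chain of cosets and
$0\ne c\in\bigcap L_i$. The multiplications by $a_i$ on the submodules
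$E[L_i]$ are compatible, so they extend to an endomorphism $f$ of $E$.
Choose $e\in E$ with $ce\ne0$. Then $e\notin E[L_i]$, so
$E[L_i]\subseteq Re$ for all $i$. Some multiple $v\ne0$ of $e$ is killed
by $P$. If we had $e=pf(e)$ with $p\in P$, we would get $v=f(pv)=0$.
Hence $f(e)=ae$ for some $a\in R$. Now $a-a_i$ kills $E[L_i]$, so
$a\in a_i+L_i$ for all $i$. \qed

\bigskip
We come to the test module. Given a cyclic module $D_0=Rx$, define
modules $D_n$ as follows. Let $\Lambda_n$ be the set of all pairs
$\lambda=(r_\lambda,d_\lambda)$ with $0\ne r_\lambda\in R$,
$d_\lambda\in D_n$ and $(0:r_\lambda)d_\lambda=0$. Let $D_{n+1}$ be the
direct sum of $D_n$ and a free module with basis
$(e_\lambda)_{\lambda\in\Lambda_n}$, modulo the relations
$r_\lambda e_\lambda=d_\lambda$. If a combination
$\sum t_\lambda(r_\lambda e_\lambda-d_\lambda)$ lies in $D_n$, then every
$t_\lambda r_\lambda$ is zero, hence so is every $t_\lambda d_\lambda$.
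Thus $D_n$ embeds in $D_{n+1}$, and
\begin{equation}
\label{E:layer}
D_{n+1}/D_n\simeq\bigoplus_{\lambda\in\Lambda_n}R/Rr_\lambda .
\end{equation}
The module $D(x)=\bigcup_nD_n$ is divisible by construction.

\begin{lemma}
\label{L:princ}
The ideal $(Rx:d)$ is principal for every $d\in D(x)$.
\end{lemma}
\textbf{Proof.} For $r\ne0$, each ideal $(Rr:a)$ is principal. Indeed, it
is $R$ if $a\in Rr$. Otherwise $r=ab$, and we claim that $(Rr:a)=Rb$. If
$ta=uab$ and $b=pt$ with $p\in P$, then $(1-up)ta=0$, so $r=pta=0$, which
is false. The claim follows.

We induct on the least $n$ with $d\in D_n$, the case $n=0$ being trivial.
For $d\in D_{n+1}$, \eqref{E:layer} shows that $(D_n:d)$ is a finite
intersection of principal ideals, so it is a principal ideal $Rb$. Then
$(Rx:d)=b\,(Rx:bd)$, and the induction hypothesis applies to $bd\in D_n$.
\qed

\bigskip
\textbf{Proof of Theorem~\ref{T:main}.} (2) Let $x,y$ be nonzero elements
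of an indecomposable injective module $E$. By Proposition~\ref{P:gill} it
is enough to compare $Rx$ and $Ry$, and by \eqref{E:meet} we may assume
that $sx=sy\ne0$. By (C) the inclusion $Rx\to D(x)$ extends to a
homomorphism $E\to D(x)$, which is injective because $Rx$ is essential in
$E$. So $(Rx:y)$ is a principal ideal $Rt$, by Lemma~\ref{L:princ}. Then
$C_t$ is the smallest of the cosets in Lemma~\ref{L:coset}, and $y\in Rx$.

(1) Let $F$ be fp-injective and $0\ne x\in F$. The module $E=E(Rx)$ is
countably generated, and uniserial by Proposition~\ref{P:gill}. So
$E=\bigcup_nRx_n$, with $x_0=x$ and $x_n=c_nx_{n+1}$. As in \cite{cou}, we
construct $y_n\in F$ such that
\[y_0=x,\qquad y_n=c_ny_{n+1},\qquad (0:x_n)\subseteq(0:y_n).\]
Given $y_n$, we have $(0:c_n)\subseteq(0:x_n)\subseteq(0:y_n)$, so
divisibility provides $y_{n+1}$. If $ax_{n+1}=0$, then $a$ does not divide
$c_n$. Hence $a=bc_n$ with $bx_n=0$, and $ay_{n+1}=by_n=0$, as required.
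Now $x_n\mapsto y_n$ defines a homomorphism $E\to F$ that fixes $x$, and
is therefore injective. Thus $x$ lies in an injective submodule $G$ of
$F$.

Write $F=G\oplus F'$. Since $F'$ is again fp-injective, induction on the
number of elements shows that every finite subset of $F$ lies in an
injective submodule. \qed

\section{Countable generation of uniserial injective modules}
\label{S:count}

The hypothesis in Theorem~\ref{T:main}(1) cannot be weakened.

\begin{theorem}
\label{T:conv}
A valuation ring satisfies \textup{(C)} if and only if it is almost
maximal and its indecomposable injective modules are countably generated.
\end{theorem}

The proof uses a second property of $D(x)$.

\begin{lemma}
\label{L:supp}
One can assign to each $d\in D(x)$ a finite subset $X(d)$ of $D(x)$ in
such a way that:
\begin{enumerate}
\item $d$ lies in the submodule generated by $X(d)$.
\item If $d=t_1u_1+\dots+t_ku_k$ with $k\geq1$, then
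$X(d)\subseteq X(u_1)\cup\dots\cup X(u_k)$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Put $X(d)=\{x\}$ for $d\in D_0$, and suppose that $X$ has
been defined on $D_n$ with both properties. For $d\in D_{n+1}$, let
$Y(d)\subseteq\Lambda_n$ be the support of the image of $d$ in
\eqref{E:layer}. Fix an expression
$d=d'+\sum_{\lambda\in Y(d)}a_\lambda e_\lambda$ with $d'\in D_n$, and put
\[X(d)=X(d')\cup\bigcup_{\lambda\in Y(d)}
\bigl(\{e_\lambda\}\cup X(d_\lambda)\bigr).\]
This extends the definition on $D_n$, and (1) holds. Let $d=\sum t_ju_j$
in $D_{n+1}$ and $Y=\bigcup Y(u_j)$. Then $Y(d)\subseteq Y$, and
$d'-\sum t_ju_j'$ is a combination of the $e_\lambda$, $\lambda\in Y$,
that lies in $D_n$. By \eqref{E:layer} its coefficients belong to the
ideals $Rr_\lambda$, so it is a combination of the $d_\lambda$,
$\lambda\in Y$. Property (2) on $D_n$ gives
$X(d')\subseteq\bigcup_jX(u_j')\cup\bigcup_{\lambda\in Y}X(d_\lambda)$,
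and hence $X(d)\subseteq\bigcup_jX(u_j)$. \qed

\bigskip
\textbf{Proof of Theorem~\ref{T:conv}.} In view of Theorem~\ref{T:main},
we assume (C) and show that each indecomposable injective module
$E=E(Rx)$ is countably generated. We have seen that $E$ is uniserial and
embeds in $D(x)$. By Lemma~\ref{L:supp}(2) the finite sets $X(e)$,
$e\in E$, form a chain. A chain of finite sets has countable union, so $E$
lies in a countably generated submodule of $D(x)$. Being injective, $E$ is
a direct summand of this submodule. \qed

\bigskip
We recover the domain case, \cite{fac} and \cite[Theorem 1.1]{cou}.

\begin{corollary}
\label{C:dom}
Let $R$ be a valuation domain with field of fractions $Q$. The following
conditions are equivalent:
\begin{enumerate}
\item $R$ satisfies \textup{(C)}.
\item $R$ is almost maximal and its indecomposable injective modules are
countably generated.
\item $R$ is almost maximal and $Q$ is a countably generated $R$-module.
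\item $R$ is almost maximal and $Q$ has projective dimension at most one.
\end{enumerate}
\end{corollary}
\textbf{Proof.} $(1)\Leftrightarrow(2)$ is Theorem~\ref{T:conv}, and
$(2)\Rightarrow(3)$ holds because $Q=E(R)$.

$(3)\Rightarrow(2)$. Write $Q=\bigcup_nRs_n^{-1}$ with $0\ne s_n\in R$.
Let $E$ be indecomposable injective, hence uniserial. Choose $0\ne x\in E$
and $y_n\in E$ with $x=s_ny_n$. If the $y_n$ do not generate $E$, there is
$y\in E$ such that $y_n\in Py$ for all $n$. Then $x=ty$ for some $t\ne0$,
and $s_n\in Rt$ for some $n$. So $x=s_ny_n\in Pty=Px$, a contradiction.

$(3)\Leftrightarrow(4)$. This is Kaplansky's theorem \cite{kap}, also used
in \cite{cou}: the field of fractions of a valuation domain has projective
dimension at most one if and only if it is countably generated. \qed

\bigskip
For rings with countable spectrum we need the following lemma.

\begin{lemma}
\label{L:spec}
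If $\mathrm{Spec}(R)$ is countable, then every uniserial $R$-module $U$ is
countably generated.
\end{lemma}
\textbf{Proof.} Suppose not. A proper submodule of $U$ lies in $Pw$ for
each $w$ outside it. Hence a countable union of proper submodules lies in
a countably generated submodule, and is proper.

The radical of a proper ideal of $R$ is prime. So there is a countable set
$S\subseteq P$ such that each $t\in P$ has $\sqrt{Rt}=\sqrt{Ra}$ for some
$a\in S$. For $a\in S$ and $n\geq1$ put
$I_{a,n}=\{t\in R\mid t^n\in Ra\}$. Among finitely many elements of $R$,
one divides all the others. So $I_{a,n}$ is an ideal and
$I_{a,n}^n\subseteq Ra$.

Choose $u\ne0$ outside all those submodules $I_{a,n}U$ that are proper.
For each $a\in S$ with $aU=U$ and each $k\geq1$, write $u=a^ku_{a,k}$.
Choose $w\in U$ such that $Pw$ contains $u$ and all the $u_{a,k}$. Then
$u=tw$ with $t\in P$, and there are $a\in S$ and $n,k\geq1$ with
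$t^n\in Ra$ and $a^k\in Rt$. Since $u\in I_{a,n}U$, we have $I_{a,n}U=U$,
and so $aU=U$. Therefore $u=a^ku_{a,k}\in Ptw=Pu$, a contradiction. \qed

\bigskip
Applying the lemma to ideals, and to indecomposable injective modules by
means of Proposition~\ref{P:gill}, we obtain from Theorem~\ref{T:main} the
assertions (2) and (3) of \cite[Corollary 4.8]{cou}.

\begin{corollary}
Let $R$ be a valuation ring with countable spectrum. Then all ideals of
$R$ are countably generated, and $R$ satisfies \textup{(C)} if and only if
it is almost maximal.
\end{corollary}

\end{document}
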